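\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\va}{{\bf a}} \newcommand{\vb}{{\bf b}}
\newcommand{\vp}{{\bf p}} \newcommand{\vq}{{\bf q}}
\newcommand{\vx}{{\bf x}} \newcommand{\vK}{{\bf K}}
\newcommand{\vm}{{\bf m}} \newcommand{\vj}{{\bf j}}
\newcommand{\vO}{{\boldsymbol\Omega}} \newcommand{\vl}{{\boldsymbol\lambda}}
\DeclareMathOperator{\Ein}{Ein} \DeclareMathOperator{\Cin}{Cin}
\DeclareMathOperator{\Si}{Si} \DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{CLOSED-FORM EXPRESSIONS FOR THE SPECTRUM AND THE ANGULAR MOMENTUM RADIATED FROM COSMIC STRING LOOPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Casper and Ottewill found the total four-momentum radiated gravitationally by a piecewise linear cosmic string loop in closed form. We obtain closed forms for the energy, momentum and angular momentum radiated in each harmonic and each helicity. For a loop with $N$ segments, each is a sum of $O(N^4)$ exponential integrals, and the number of terms does not depend on the harmonic. Summing over harmonics gives the total four-momentum and the total torque in terms of logarithms. The formulae are exact when back-reaction is neglected, and hold whenever no segment of the string moves at the speed of light. As an illustration we give a finite expression for the spectrum of the Garfinkle--Vachaspati loops, previously known as an infinite series. We also find the high-frequency tail for generic piecewise linear loops. Finally, we exhibit non-self-intersecting loops whose angular momentum increases as they radiate, contrary to a rule inferred from numerical work. A short catalog of exact torques is included.
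\end{abstract}

\maketitle

\section{INTRODUCTION}

Phase transitions in the early universe may have left behind a network of cosmic strings \cite{Kibble,VS}. Such a network sheds closed loops, which oscillate and slowly decay by emitting gravitational waves. The total power fixes the lifetime of a loop, and the radiated momentum fixes its recoil. The radiated angular momentum governs its spin. The background seen by a detector depends on how the power is divided among the harmonics.

Without back-reaction, a loop of tension $\mu$ moves in its center-of-mass frame according to
\begin{equation}
\vx(t,\sigma)=\tfrac12\,[\va(t+\sigma)+\vb(t-\sigma)],\qquad |\va'|=|\vb'|=1,
\end{equation}
where $\va$ and $\vb$ have period $L$. The loop is piecewise linear if the closed curves $\va$ and $\vb$ are polygons. We write the time-averaged fluxes of four-momentum and angular momentum as
\begin{equation}
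\dot P^\alpha=\gamma^\alpha G\mu^2,\qquad \dot{\bf J}=\vl\,G\mu^2L .
\end{equation}
These are the amounts carried away, so the loop's own angular momentum changes at the rate $-\dot{\bf J}$. The numbers $\gamma^\alpha$ and $\vl$ are scale invariant. We set $L$ and the speed of light equal to one, and the radiated frequencies are then $\omega_n=4\pi n$.

Allen and Casper \cite{AC} expressed $\gamma^0$ for a piecewise linear loop as a sum of $O(N^4)$ elementary terms. Allen, Casper and Ottewill \cite{ACO} extended this to $\gamma^\alpha$. Their method begins by summing over $n$, so it gives no information about the spectrum, and they did not treat angular momentum.

Both of these quantities have since been studied mainly by numerical means. The waveform in a fixed direction is elementary for a piecewise linear loop \cite{AO}, but spectra are found by integrating numerically over directions \cite{BO,WOB}. Even the four-segment loops of Garfinkle and Vachaspati \cite{GV} have been troublesome. Scherrer \cite{Scherrer} obtained partial asymptotic results for their spectrum. Brenner, Cohen-Addad and Woodruff \cite{BCW} then expressed it as an infinite Legendre series with explicit coefficients and found its large-$n$ form. The torque has been computed for particular loops, mode by mode, by Durrer \cite{Durrer} and others \cite{BD,SC}. On the basis of Durrer's results it has been stated, without proof, that gravitational radiation always reduces the angular momentum of a loop \cite{BBWW}.

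In this paper we carry out the integral over directions exactly, before summing over $n$. The main results are (\ref{main1})--(\ref{main2}) for a single harmonic and (\ref{tot1})--(\ref{tot2}) for the totals. Equation (\ref{tot1}) is a new expression for the quantity computed in \cite{ACO}. It avoids the inverse determinant used there, which does not exist when the loop is planar. We know of no earlier closed form for the spectrum or the torque of a general piecewise linear loop.

Two ingredients have precedents in other subjects. The rational functions that we attach to the kinks are the soft factors of the spinor-helicity formalism \cite{MP}, whose holomorphy is a familiar tool for scattering amplitudes \cite{Witten}. Exponential integrals of complex argument also occur in the mutual impedance of two skew straight antennas \cite{RG}, an electromagnetic relative of our angular integral.

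The paper is organized as follows. Section \ref{s2} derives the general formulae. Section \ref{s3} applies them to the Garfinkle--Vachaspati loops and to high harmonics. It also gives a simple expression for the torque on a special class of loops. Section \ref{s4} is a catalog of exact values in that class, including loops that spin up. A short conclusion follows.

\section{ENERGY, MOMENTUM AND ANGULAR MOMENTUM RADIATED BY COSMIC STRING LOOPS}
\label{s2}

Let $\va$ have kinks at $0=u_0<u_1<\dots<u_{N_a}=1$, with $\va'=\vp_i$ on $(u_i,u_{i+1})$ and $\vp_i\ne\vp_{i-1}$. The indices of the tangents are cyclic. Define $v_j$, $\vq_j$ and $N_b$ in the same way for $\vb$, and put $N=N_a+N_b$. Our only assumption is
\begin{equation}
\vp_i\neq\vq_j\quad\text{for all }i,j,
\label{assume}
\end{equation}
which says that no segment moves at the speed of light.

\subsection{The amplitude}

We label a direction by its stereographic coordinate $z=e^{i\phi}\tan(\theta/2)$, so that
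\begin{equation}
\vO(z,\bar z)=\frac{(z+\bar z,\;-i(z-\bar z),\;1-z\bar z)}{1+z\bar z}.
\label{Omega}
\end{equation}
Let $\rho=|z|^2$. The axes are chosen so that the coordinates $w^a_i$ of $\vp_i$ and $w^b_j$ of $\vq_j$ are finite. As polarization vector we take
\[
\vm=\frac{1+\rho}{\sqrt2}\,\partial_{\bar z}\vO=\frac{e^{i\phi}}{\sqrt2}\,(\hat{\boldsymbol\theta}+i\hat{\boldsymbol\phi}).
\]

The spatial part of the Fourier-transformed stress tensor is \cite{VS,ACO}
\begin{equation}
\tau_n^{kl}=\frac\mu2\,(U_n^kV_n^l+V_n^kU_n^l),\qquad
{\bf U}_n=\int_0^1du\,\va'(u)\,e^{i\omega_n(u-\vO\cdot\va(u))/2},
\end{equation}
with ${\bf V}_n$ defined likewise from $\vb$. Put $T_n=\mu(\bar\vm\cdot{\bf U}_n)(\bar\vm\cdot{\bf V}_n)$. The oscillating part of the transverse traceless field at distance $r$ is
\[
h_{kl}=\frac{4G}{r}\sum_{n\ne0}T_n\,m_km_l\,e^{-i\omega_n(t-r)}+{\rm c.c.}
\]
Thus $T_n$ describes harmonic $|n|$ with helicity $2\sgn n$.

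The standard fluxes \cite{Thorne} are
\[
\dot P^\alpha=\frac{r^2}{32\pi G}\int d\Omega\,k^\alpha\langle\dot h_{kl}\dot h_{kl}\rangle,\qquad
\dot J^3=-\frac{r^2}{32\pi G}\int d\Omega\,\langle\dot h_{kl}\,{\cal L}_\phi h_{kl}\rangle ,
\]
where $k^\alpha=(1,\vO)$ and ${\cal L}_\phi$ is the Lie derivative along $\partial_\phi$. Since ${\cal L}_\phi\vm=i\vm$, we have $\gamma^\alpha=\sum_{n\ne0}\gamma^\alpha_n$ and $\vl=\sum_{n\ne0}\vl_n$, with
\begin{equation}
\gamma_n^\alpha=\frac{\omega_n^2}{\pi\mu^2}\int d\Omega\,k^\alpha|T_n|^2,\qquad
\lambda^3_n=\frac{\omega_n}{\pi\mu^2}\int d\Omega\,\bar T_n\,(z\partial_z-\bar z\partial_{\bar z}+2)\,T_n .
\label{flux}
\end{equation}

If the unit vector $\vp$ has coordinate $w$, then
\begin{equation}
1-\vO\cdot\vp=\frac{2|z-w|^2}{(1+\rho)(1+|w|^2)} .
\label{chord}
\end{equation}
The logarithmic derivative of this equation with respect to $z$ gives
\[
\frac{\bar\vm\cdot\vp}{1-\vO\cdot\vp}=-\frac{1+\rho}{\sqrt2}\left[\frac1{z-w}-\frac{\bar z}{1+\rho}\right].
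\]
We use this to integrate $\bar\vm\cdot{\bf U}_n$ and $\bar\vm\cdot{\bf V}_n$ segment by segment. The last term does not depend on $\vp$, so it cancels around each polygon. The result is
\begin{equation}
T_n=-\frac{2\mu}{\omega_n^2}(1+\rho)^2H_n,\qquad
H_n=\sum_A R_A(z)\,e^{i\omega_n(t_A-\vO\cdot\vx_A)} .
\label{H}
\end{equation}
The sum is over the $N_aN_b$ events $A=(i,j)$ at which two kinks cross, with
\[
(t_A,\vx_A)=\tfrac12\big(u_i+v_j,\;\va(u_i)+\vb(v_j)\big)
\]
and
\begin{equation}
R_A(z)=\left(\frac1{z-w^a_i}-\frac1{z-w^a_{i-1}}\right)
\left(\frac1{z-w^b_j}-\frac1{z-w^b_{j-1}}\right).
\label{R}
\end{equation}
Each $R_A$ is independent of $\bar z$ and is $O(z^{-4})$ at infinity. By (\ref{assume}) its four poles are simple. The poles cancel in $H_n$, which is smooth and $O(|z|^{-4})$ because $T_n$ is smooth and bounded.

We next remove the $z$ derivative from $\lambda_n^3$. The integral in (\ref{flux}) is real, and
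\[
\re\,[\bar H(z\partial_z-\bar z\partial_{\bar z})H]=\rho\,\partial_\rho|H|^2-2\re\,[\bar H\,\bar z\partial_{\bar z}H].
\]
Integrate the first term by parts against $(1+\rho)^4d\Omega=2(1+\rho)^2d\rho\,d\phi$. There is no boundary term, and the total coefficient of $|H|^2$ becomes $2-1-2\rho/(1+\rho)=\Omega^3$. Away from the poles, $\partial_{\bar z}$ acts only on the exponentials in (\ref{H}). From $2\bar z\partial_{\bar z}=\sin\theta\,\partial_\theta+i\partial_\phi$ we find
\begin{equation}
2i\bar z\partial_{\bar z}(\vO\cdot\vx)=j^3(\vx,\vO),\qquad
\vj(\vx,\vO)\equiv\vx\times\vO-i\,[\vx-(\vO\cdot\vx)\vO].
\label{j}
\end{equation}
Both fluxes can therefore be written in terms of
\begin{equation}
\frac4{\pi\omega_n^2}\int d\Omega\,(1+\rho)^4\sum_{A,A'}Y_A(\vO)\,R_A\bar R_{A'}\,
e^{i\omega_n(\Delta t-\vO\cdot\Delta\vx)},
\label{common}
\end{equation}
where $\Delta t=t_A-t_{A'}$ and $\Delta\vx=\vx_A-\vx_{A'}$. The choice $Y_A=k^\alpha$ gives $\gamma^\alpha_n$. The choice $Y_A=j^3(\vx_A,\vO)+\Omega^3/\omega_n$ gives $\lambda_n^3$ on taking the real part. In each case $Y_A$ is a polynomial of degree at most two in $\vO$.

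\subsection{Reduction to pairs of edges}

Between two successive crossings a kink travels along a null line segment, which we call an edge. There are $2N_aN_b$ edges per period. They run from $(i,j)$ to $(i+1,j)$ in the direction $\vp_i$, or from $(i,j)$ to $(i,j+1)$ in the direction $\vq_j$.

For an edge $e$, let $\vp_e$ be its direction and $w_e$ the coordinate of $\vp_e$. Let $(t_e^0,\vx_e^0)$ and $(t_e^1,\vx_e^1)$ be its initial and final points. The kink traveling along $e$ belongs to the other polygon. Let $\vq_e^-$ and $\vq_e^+$ be the tangents of that polygon before and after the kink, with coordinates $w_e^-$ and $w_e^+$. The residue of $R_A$ at $w_e$ is $c_e$ if $e$ begins at $A$ and $-c_e$ if $e$ ends at $A$, where
\begin{equation}
c_e=\frac1{w_e-w_e^+}-\frac1{w_e-w_e^-}.
\end{equation}

For two edges with $\vp_{e'}\ne-\vp_e$, define
\begin{equation}
C_{ee'}=c_e\bar c_{e'}(1+w_e\bar w_{e'})^2,\qquad
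\vK_{ee'}=\vO(w_e,\bar w_{e'})=\frac{\vp_e+\vp_{e'}+i\,\vp_e\times\vp_{e'}}{1+\vp_e\cdot\vp_{e'}},
\label{CK}
\end{equation}
and put $K^\alpha=(1,\vK)$. Here $z$ and $\bar z$ in (\ref{Omega}) are treated as independent variables, and dot products involve no complex conjugation.

The transformation law of (\ref{Omega}) under rotations is a rational identity in $z$ and $\bar z$, so $\vK$ is a vector. Its second form in (\ref{CK}) may therefore be verified at $w_{e'}=0$. The number $C_{ee'}$ is a scalar, because $c_e\,dw_e$ and $dw_e\,d\bar w_{e'}/(1+w_e\bar w_{e'})^2$ are rotation invariant. Equation (\ref{chord}) continues to
\begin{equation}
1-\vO\cdot\vK=\frac{2(z-w_e)(\bar z-\bar w_{e'})}{(1+\rho)(1+w_e\bar w_{e'})},
\label{chordK}
\end{equation}
and in particular $\vK\cdot\vp_e=\vK\cdot\vp_{e'}=1$.

Now let $(t_e,\vx_e)$ and $(t_{e'},\vx_{e'})$ be any points on the two edges, and define
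\begin{equation}
\zeta_{ee'}=t_e-t_{e'}-\vK\cdot(\vx_e-\vx_{e'}),\qquad \vj_{ee'}=\vj(\vx_e,\vK).
\label{zeta}
\end{equation}
Neither quantity depends on the points chosen. For $\zeta$ this follows from $\vK\cdot\vp_e=\vK\cdot\vp_{e'}=1$. For $\vj$, note that $\vO(w_e,\bar z)\cdot\vp_e=1$ for every $\bar z$. By (\ref{j}), $j^3(\vp_e,\vK)=0$ for every admissible choice of axes, and so $\vj(\vp_e,\vK)=0$.

A pair of edges has four pairs of endpoints, which we call corners. We denote the alternating sum over corners by
\begin{equation}
\big[F(\Delta t,\Delta\vx)\big]_{ee'}=\sum_{\epsilon,\epsilon'=0}^1(-1)^{\epsilon+\epsilon'}
F\big(t_e^\epsilon-t_{e'}^{\epsilon'},\;\vx_e^\epsilon-\vx_{e'}^{\epsilon'}\big).
\end{equation}
It vanishes on any quantity that is independent of $\epsilon$ or of $\epsilon'$.

If $P$ is a polynomial of degree at most three, then $PR_A$ vanishes at infinity and equals the sum of its pole terms:
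\begin{equation}
P(z)R_A(z)=\sum_w\frac{P(w)\,{\rm Res}_wR_A}{z-w}.
\label{pf}
\end{equation}
The product $(1+z\bar z)^3\,Y_A(\vO(z,\bar z))$ is a polynomial of degree at most three in each of $z$ and $\bar z$. We may therefore apply (\ref{pf}) to the integrand of (\ref{common}) once in each variable. This polynomial is divisible by $1+z\bar z$, so antipodal pairs of poles, for which $1+w\bar w'=0$, contribute nothing. For the other pairs, (\ref{chordK}) gives
\begin{equation}
(1+\rho)^4\,Y_AR_A\bar R_{A'}=2\sum_{w,w'}
\frac{{\rm Res}_wR_A\;\overline{{\rm Res}_{w'}R_{A'}}\;(1+w\bar w')^2\;Y_A(\vK)}{1-\vO\cdot\vK}.
\label{interp}
\end{equation}

Each pole of each $R_A$ corresponds to one end of one edge. A shift of $t_A$ by the period $1/2$ does not affect the exponentials, and $Y_A(\vK)$ has the same value $Y_{ee'}$ at both ends of $e$. Hence (\ref{common}) equals
\begin{equation}
\frac{16}{\omega_n^2}\sideset{}{'}\sum_{e,e'}C_{ee'}Y_{ee'}\int\frac{d\Omega}{2\pi}\,
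\frac{\big[e^{i\omega_n(\Delta t-\vO\cdot\Delta\vx)}\big]_{ee'}}{1-\vO\cdot\vK}.
\label{reduced}
\end{equation}
The prime means that antiparallel pairs are omitted.

\subsection{The angular integral}

Fix a pair of edges. Let $\Phi$ be a continuous function of a real variable $\xi$. Let $\Phi_0$ be a constant for which $(\Phi(\xi)-\Phi_0)/(\xi-\zeta)$ is locally bounded, and let $\Psi$ be an antiderivative of this quotient. We claim that
\begin{equation}
\int\frac{d\Omega}{2\pi}\,\frac{\big[\Phi(\Delta t-\vO\cdot\Delta\vx)\big]_{ee'}}{1-\vO\cdot\vK}
=\big[\Psi(\Delta t+|\Delta\vx|)+\Psi(\Delta t-|\Delta\vx|)\big]_{ee'}.
\label{key}
\end{equation}

To prove this, replace $\Phi$ by $\Phi-\Phi_0$, which leaves the alternating sum unchanged. Each corner is then separately integrable. Indeed, if $\vp_e\ne\vp_{e'}$, the denominator (\ref{chordK}) has only first-order zeros. If $\vp_e=\vp_{e'}$, it has a second-order zero at $\vK=\vp_e$, where the numerator is $O(|\vO-\vp_e|)$.

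Consider a corner with $\Delta\vx\neq0$. Take the polar axis along $\Delta\vx$ and put $s=\cos\theta$. By expanding in geometric series, one finds that the average of $1/[(z-w)(\bar z-\bar w')]$ over $\phi$ is
\[
\begin{cases}
(\rho-w\bar w')^{-1} & \text{if } |z|>\max(|w|,|w'|),\\
-(\rho-w\bar w')^{-1} & \text{if } |z|<\min(|w|,|w'|),\\
0 & \text{in between.}
\end{cases}
\]
Also $K^3-s=2(\rho-w\bar w')/[(1+\rho)(1+w\bar w')]$. Therefore, for all but finitely many $s$,
\begin{equation}
\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac1{1-\vO\cdot\vK}
=\frac{\sgn(p_e^3-s)+\sgn(p_{e'}^3-s)}{2(K^3-s)}.
\end{equation}
By continuity this remains true when an edge points to the south pole.

Change variables to $\xi=\Delta t-|\Delta\vx|s$, so that $|\Delta\vx|(K^3-s)=\xi-\zeta$. Put $\xi_e=\Delta t-\vp_e\cdot\Delta\vx$ and $\xi_{e'}=\Delta t-\vp_{e'}\cdot\Delta\vx$. The corner contributes
\begin{multline}
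\int_{\Delta t-|\Delta\vx|}^{\Delta t+|\Delta\vx|}d\xi\;
\frac{\sgn(\xi-\xi_e)+\sgn(\xi-\xi_{e'})}2\,\Psi'(\xi)\\
=\Psi(\Delta t+|\Delta\vx|)+\Psi(\Delta t-|\Delta\vx|)-\Psi(\xi_e)-\Psi(\xi_{e'}).
\end{multline}
If $\Delta\vx=0$, then $\zeta=\Delta t$ and $\Phi_0=\Phi(\zeta)$, so the contribution and the right side both vanish.

The function $\Psi$ is the same at all four corners, because $\zeta$ is. Since the edges are null, $\xi_e$ is independent of $\epsilon$ and $\xi_{e'}$ is independent of $\epsilon'$. The last two terms therefore drop out of the alternating sum, which proves (\ref{key}).

\subsection{Closed forms}

For a single harmonic, take $\Phi=e^{i\omega_n\xi}$ and $\Phi_0=e^{i\omega_n\zeta}$. Then $\Psi=-e^{i\omega_n\zeta}\Ein(-i\omega_n(\xi-\zeta))$, where
\[
\Ein(x)=\int_0^x\frac{1-e^{-y}}{y}\,dy
\]
is the entire exponential integral. Equations (\ref{reduced}) and (\ref{key}) give our main result:
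\begin{align}
\gamma_n^\alpha&=\frac1{\pi^2n^2}\sideset{}{'}\sum_{e,e'}C_{ee'}\,K^\alpha_{ee'}\,I_{ee'}(\omega_n),
\label{main1}\\
\vl_n&=\frac1{\pi^2n^2}\re\sideset{}{'}\sum_{e,e'}C_{ee'}
\left(\vj_{ee'}+\frac{\vK_{ee'}}{\omega_n}\right)I_{ee'}(\omega_n),
\label{main2}
\end{align}
where
\begin{equation}
I_{ee'}(\omega)=-e^{i\omega\zeta_{ee'}}\sum_\pm
\Big[\Ein\big(-i\omega(\vK_{ee'}\cdot\Delta\vx\pm|\Delta\vx|)\big)\Big]_{ee'}.
\label{I}
\end{equation}
We derived only the third component of (\ref{main2}). Both sides are vectors and the third axis may have almost any direction, so the other components follow. Because $\Ein$ is entire, parallel, coplanar and intersecting edges need no special treatment.

To find the totals we sum (\ref{reduced}) over $n$ under the integral sign. This is justified as follows. Put $D=(1-\vO\cdot\vp_e)(1-\vO\cdot\vp_{e'})$. The alternating sum of exponentials factorizes, and $|1-e^{ix}|\le2|x|^{1/4}$ shows that it is $O(|n|^{1/2}D^{1/4})$. By (\ref{chordK}), $|1-\vO\cdot\vK|$ is a constant times $D^{1/2}$. The $n$th integrand is thus $O(|n|^{-3/2}D^{-1/4})$, which is summable and integrable.

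The sums are Bernoulli polynomials of the fractional part $\{2\xi\}$:
\[
\sum_{n\ne0}\frac{16e^{i\omega_n\xi}}{\omega_n^2}=2B_2(\{2\xi\}),\qquad
\sum_{n\ne0}\frac{16e^{i\omega_n\xi}}{\omega_n^3}=\frac i3B_3(\{2\xi\}).
\]
Only $|\xi|\le3/2$ is needed, since $|\Delta t|\le1$ and $|\Delta\vx|\le1/2$. On this interval, up to terms of degree at most one in $\xi$,
\[
2B_2=8\xi^2-4\sum_{m=-2}^2\big|\xi-\tfrac m2\big|,\qquad
\tfrac13B_3=\tfrac83\xi^3-2\sum_{m=-2}^2\big(\xi-\tfrac m2\big)\big|\xi-\tfrac m2\big| .
\]
Terms of degree at most one, in $\Phi$ or in $\Psi$, vanish in the alternating sums.

We apply (\ref{key}) term by term. For the polynomial terms take $\Phi_0=\Phi(\zeta)$. The other terms have the form $y^{d-1}\sgn y$, with $y=\xi-m/2$ and $d=2,3$. For these put $\eta=\zeta-m/2$ and take $\Phi_0=\varsigma\eta^{d-1}$, where $\varsigma=1$ if $\re\eta\ge0$ and $\varsigma=-1$ otherwise. The antiderivatives are
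\begin{align}
\Lambda_2(y,\eta)&=|y|+(\sgn y-\varsigma)\,\eta\log(1-y/\eta),\nonumber\\
\Lambda_3(y,\eta)&=|y|\,(\eta+y/2)+(\sgn y-\varsigma)\,\eta^2\log(1-y/\eta).
\end{align}
A logarithm is omitted when its coefficient vanishes. Otherwise its argument has real part at least one, and the principal branch is meant. Define
\begin{align}
\Psi_2(\xi)&=4\xi^2-4\sum_{m=-2}^2\Lambda_2\big(\xi-\tfrac m2,\zeta-\tfrac m2\big),\nonumber\\
\Psi_3(\xi)&=\tfrac89\xi^3+\tfrac43\zeta\xi^2-2\sum_{m=-2}^2\Lambda_3\big(\xi-\tfrac m2,\zeta-\tfrac m2\big),
\end{align}
and let $M^{(d)}_{ee'}=\sum_\pm[\Psi_d(\Delta t\pm|\Delta\vx|)]_{ee'}$. The total rates are
\begin{align}
\gamma^\alpha&=\sideset{}{'}\sum_{e,e'}C_{ee'}K^\alpha_{ee'}M^{(2)}_{ee'},
\label{tot1}\\
\vl&=\re\sideset{}{'}\sum_{e,e'}C_{ee'}\Big(\vj_{ee'}M^{(2)}_{ee'}+i\,\vK_{ee'}M^{(3)}_{ee'}\Big).
\label{tot2}
\end{align}

\section{RESULTS}
\label{s3}

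\subsection{Spectrum of the Garfinkle--Vachaspati loops}

For these loops $\va'=\pm\vp$ and $\vb'=\pm\vq$, each sign holding for half a period. Let $c=\vp\cdot\vq=\cos\beta$ with $0<\beta<\pi$. Place $\pm\vp$ at $z=\pm1$ and $\pm\vq$ at $z=\pm e^{i\beta}$. The four crossings are at $\frac14(i+j,\,i\vp+j\vq)$ with $i,j\in\{0,1\}$, and
\[
R_{(i,j)}(z)=\frac{4(-1)^{i+j}e^{i\beta}}{(z^2-1)(z^2-e^{2i\beta})}.
\]

It is convenient to group the terms of (\ref{main1}) by pairs of crossings, as in (\ref{interp}). A pair whose labels differ by $(k,l)$ has sign $(-1)^{k+l}$, and there are $(2-|k|)(2-|l|)$ such pairs. With $\sigma,\sigma'=\pm1$, its terms have the following weights and values of $\vK\cdot\Delta\vx$:
\[
\begin{array}{c|c|c}
\text{directions}&\sin^2\!\beta\times\text{weight}&4\vK\cdot\Delta\vx\\ \hline
(\sigma\vp,\sigma\vp)&4&\sigma(k+lc)\\
(\sigma\vq,\sigma\vq)&4&\sigma(kc+l)\\
(\sigma\vp,\sigma'\vq)\text{ or }(\sigma'\vq,\sigma\vp)&-2(1+\sigma\sigma'c)&\sigma k+\sigma'l
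\end{array}
\]
Reversing both directions gives the complex conjugate term. Use $\Ein(ix)=\Cin x+i\Si x$, where $\Cin x=\int_0^x(1-\cos y)\,dy/y$, and define
\begin{equation}
g_n(\kappa,r)=\sum_\pm\Big\{\cos(\pi n\kappa)\Cin\big(\pi n(\kappa\pm r)\big)
-\sin(\pi n\kappa)\Si\big(\pi n(\kappa\pm r)\big)\Big\}.
\end{equation}
With $r_\pm=\sqrt{2\pm2c}$, the power $\Gamma_n=\gamma_n^0+\gamma^0_{-n}$ in the $n$th harmonic is
\begin{multline}
\Gamma_n=\frac{32}{\pi^2n^2\sin^2\beta}\Big\{4(-1)^n\big[g_n(c,1)-g_n(1,1)\big]\\
+\sum_\pm\big[(1\pm c)\,g_n(2,r_\pm)+(1\mp c)\,g_n(0,r_\pm)-2g_n(1\pm c,r_\pm)\big]\Big\}.
\label{GV}
\end{multline}
The first line comes from $|k|+|l|=1$, and the second from $k=\pm l\neq0$. This finite expression is the sum of the infinite series of reference \cite{BCW}, for every $n$ and $\beta$.

Two known results check it. First, fix $\beta$ and use $\Cin x=\log|x|+\gamma_E+O(1/x)$ and $\Si x=\frac\pi2\sgn x+O(1/x)$, where $\gamma_E$ is Euler's constant. The oscillating terms cancel, leaving
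\begin{equation}
\Gamma_n=\frac{128}{\pi^2n^2\sin^2\beta}\Big[\gamma_E+\log(\pi n\sin\beta)+c\log\tan\frac\beta2\Big]+O(n^{-3}).
\label{GVasy}
\end{equation}
This is equation (72) of \cite{BCW}, now with an error estimate.

Second, apply $\sum_{n\ge1}2/(\pi^2n^2)$ to each term in braces, which replaces the exponential by $2B_2$ as above. One finds
\begin{align*}
(-1)^n[g_n(c,1)-g_n(1,1)]&\to-\tfrac32\sin^2\beta,\\
(1\pm c)g_n(2,r_\pm)+(1\mp c)g_n(0,r_\pm)&\to4r_\pm-4(1\pm c)\log(1+r_\pm/2),\\
g_n(1\pm c,r_\pm)&\to2r_\pm-\tfrac32\sin^2\beta-2(1\pm c)\log(1+2/r_\pm).
\end{align*}
These combine to give
\[
\gamma^0=\frac{32}{\sin^2\beta}\sum_\pm(1\pm c)\log\frac2{1\pm c},
\]
which is the total power found in \cite{GV}.

\subsection{High harmonics}

Now take any loop satisfying (\ref{assume}) whose $N_aN_b$ crossings occur at distinct points of space. We estimate $I_{ee'}(\omega)$ for large $|\omega|$.

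If $\vp_e\ne\vp_{e'}$, then $I_{ee'}$ is bounded, because $1/(1-\vO\cdot\vK)$ is integrable. If $\vp_e=\vp_{e'}$, then $\vK$ and $\zeta$ are real, and each $\Ein$ in (\ref{I}) with nonzero argument is $\log|\omega|+O(1)$. Two distinct parallel edges have no endpoint in common in space, since the four edges at a crossing have different directions. Every corner therefore has exactly one nonzero argument if the edges are spatially collinear, and exactly two if they are not. In both cases the logarithms cancel in the alternating sum.

Only the diagonal terms remain. For an edge of duration $\ell_e$, equation (\ref{I}) gives $I_{ee}=2\Cin(2\omega\ell_e)$. Hence
\begin{align}
\gamma^\alpha_n+\gamma^\alpha_{-n}&=\frac{4\log n}{\pi^2n^2}\sum_eC_{ee}\,(1,\vp_e)+O(n^{-2}),\nonumber\\
\vl_n+\vl_{-n}&=\frac{4\log n}{\pi^2n^2}\sum_eC_{ee}\;\vx_e\times\vp_e+O(n^{-2}),
\end{align}
where, by (\ref{chord}),
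\begin{equation}
C_{ee}=\frac{2(1-\vq_e^+\cdot\vq_e^-)}{(1-\vp_e\cdot\vq_e^+)(1-\vp_e\cdot\vq_e^-)} .
\end{equation}
To leading order, each edge emits along its own line. The Garfinkle--Vachaspati loops have eight edges with $C_{ee}=4/\sin^2\beta$, in agreement with (\ref{GVasy}).

\subsection{Torque on a special class of loops}

Let the $\va$-loop consist of two segments along the third axis. Let the $\vb$-loop be a polygon in the orthogonal plane, with tangent angle $\chi(v)$. For this class, reference \cite{ACO2} showed that
\begin{equation}
\gamma^0=16\int_0^1dv\int_0^1\frac{dy}y\,\big\{1-\cos[\chi(v+y)-\chi(v)]\big\}.
\label{ACOpower}
\end{equation}
We show that the torque about the axis is equally simple:
\begin{equation}
\lambda^3=4\int_0^1dy\,S(y)\log\frac{1-y}y,\qquad
S(y)=\int_0^1dv\,\sin[\chi(v+y)-\chi(v)].
\label{torque}
\end{equation}
Rather than collect the terms of (\ref{tot2}), we adapt the position-space method of \cite{ACO2}. This makes (\ref{torque}) an independent benchmark for the general formula.

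Let $P_{nm}$ be the part of $\Gamma_n$ carried by waves with eigenvalue $m$ of $-i{\cal L}_\phi$, and define
\[
Q(\vartheta)=\sum_{n\ge1}\sum_m\frac{P_{nm}}{\omega_n}\sin m\vartheta .
\]
The total power is finite. The source is bounded in space, so the Bessel expansion of a plane wave makes $P_{nm}$ exponentially small in $|m|$ once $|m|$ exceeds a fixed multiple of $\omega_n$. We may therefore differentiate term by term, which gives $\lambda^3=Q'(0)$.

The sum $\sum_mP_{nm}e^{-im\vartheta}$ is the interference term between the loop and a copy rotated through $\vartheta$. Denote the rotated $\vb$-loop by $\vb_\vartheta$. Equations (2.5)--(2.9) of \cite{ACO}, applied to these two sources, give
\[
\sum_mP_{nm}e^{-im\vartheta}=\frac{4\omega_n^2}\pi\int d\Omega\int_{[0,1]^4}du\,dv\,d\tilde u\,d\tilde v\;
\psi\,e^{i\omega_n(\Delta t-\vO\cdot\Delta\vx)} .
\]
Here $(\Delta t,\Delta\vx)$ is the point $(u,v)$ of the copy minus the point $(\tilde u,\tilde v)$ of the original. For our class,
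\[
\psi=\tfrac18\,[1-\va'(u)\cdot\va'(\tilde u)]\,[1-\vb_\vartheta'(v)\cdot\vb'(\tilde v)].
\]
We now use the identity \cite{AC,ACO}
\[
\sum_{n=-\infty}^\infty\omega_n\int d\Omega\,e^{i\omega_n(t-\vO\cdot\vx)}
=2\pi i\sum_{k=-\infty}^\infty\sgn\big(t+\tfrac k2\big)\,\delta\Big(\big(t+\tfrac k2\big)^2-|\vx|^2\Big).
\]
The factor $\psi$ vanishes unless $u$ and $\tilde u$ lie on opposite segments, and the two such regions contribute equally. For $u<\frac12<\tilde u$, put $y=v-\tilde v+k$, $X=2u-1+y$ and $Z=1-2\tilde u+y$. The result is
\begin{gather}
Q(\vartheta)=-2\int_0^1dv\int_{-\infty}^\infty dy\,[1-\vb'_\vartheta(v+y)\cdot\vb'(v)]\,W,
\label{Q}\\
W=\int_{y-1}^ydX\int_{y-1}^ydZ\,\sgn(X+Z)\,\delta(XZ-d^2),\qquad d=|\vb_\vartheta(v+y)-\vb(v)| .\nonumber
\end{gather}

Write $\log_+=\max(\log,0)$. For $0<y<1$ the integral is $W=2\log_+(y/d)-2\log_+((1-y)/d)$. For $y>1$ we have $|W|\le2\log_+(d/(y-1))$, and for $y<0$ we have $|W|\le2\log_+(d/|y|)$. Let $W_0=2\log[y/(1-y)]$ on $(0,1)$ and $W_0=0$ elsewhere. Then in all cases
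\[
|W-W_0|\le2\log_+\frac d{|y|}+2\log_+\frac d{|y-1|}.
\]

Replacing $W$ by $W_0$ changes (\ref{Q}) by $o(\vartheta)$. To see this it suffices, by periodicity, to consider the first term of the bound, which has bounded support in $y$. Let $\Delta\vb'=\vb'(v+y)-\vb'(v)$ and $B=\max|\vb|$. The bracket in (\ref{Q}) is at most $|\Delta\vb'|^2+\vartheta^2$, and $d\le|y|+B|\vartheta|$. The $\vartheta^2$ part contributes $O(\vartheta^2)$. The other part, divided by $|\vartheta|$, is bounded by a multiple of the integrable function $|\Delta\vb'|^2/|y|$. It tends to zero almost everywhere, because a chord is strictly shorter than its arc when $\Delta\vb'\ne0$. Dominated convergence gives the estimate.

Differentiating (\ref{Q}) at $\vartheta=0$, with $W_0$ in place of $W$, now yields (\ref{torque}).

The same argument applies when $\vb$ is a circle. Then $S=\sin2\pi y$, and
\[
\lambda^3=\frac4\pi\Cin(2\pi)=\frac{\gamma^0}{4\pi}.
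\]
This loop rotates rigidly with angular velocity $4\pi$ \cite{Anderson}, so this is the required ratio of torque to power.

\section{CATALOG OF LOOPS}
\label{s4}

We give exact values for a one-parameter family in the class just considered. The $\vb$-loop is a hexagon with sides of length $1/6$. Its tangent turns alternately through $\pi/3+\delta$ and $\pi/3-\delta$, where $0\le\delta<2\pi/3$. It is a regular hexagon at $\delta=0$, an equilateral triangle at $\delta=\pi/3$, and a three-pointed star for larger $\delta$.

The hexagon is made of six congruent triangles arranged about its center, with angles $\pi/3$ and $\pi/3\pm\delta/2$, so it is a simple curve. At every time the string projects one-to-one onto a half-size copy of it. These loops therefore never self-intersect. By the threefold symmetry, the torque about the center lies along the third axis.

The function $S(y)$ is linear between multiples of $1/6$. Its values at $y=0,\frac16,\dots,1$ are
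\[
\frac{\sqrt3}2\,(0,\;\cos\delta,\;1,\;0,\;-1,\;-\cos\delta,\;0).
\]
Equation (\ref{torque}) gives
\begin{equation}
\lambda^3=\frac1{\sqrt3}\Big[25\log5-56\log2+(64\log2+36\log3-50\log5)\cos\delta\Big].
\label{hex}
\end{equation}
In the same way, (\ref{ACOpower}) gives
\begin{equation}
\gamma^0=144\log3-64\log2-40\log5+(32\log2-144\log3+80\log5)\cos\delta .
\end{equation}
For the triangle, the terms in $\log5$ cancel, as they must. One is left with $\lambda^3=2\sqrt3\,(3\log3-4\log2)$ and the known value $\gamma^0=72\log3-48\log2$ \cite{ACO2}.

The angular momentum of the loop itself is $\frac\mu4\left(\oint\va\times d\va+\oint\vb\times d\vb\right)$. For this family it points along the third axis and equals $\mu/2$ times the area of the hexagon:
\begin{equation}
J^3_{\rm loop}=\frac{\sqrt3}{144}\,\mu\,(1+2\cos\delta)>0 .
\label{Jloop}
\end{equation}
Some values are listed in Table \ref{t1}.

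\begin{table}[h]
\caption{Rounded values of the exact expressions (\ref{hex})--(\ref{Jloop}).}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\vb$-loop&$\cos\delta$&$\gamma^0$&$J^3_{\rm loop}/\mu$&$\lambda^3$\\ \hline
regular hexagon&$1$&42.20&0.0361&2.81\\
triangle&$1/2$&45.83&0.0241&1.81\\
star&$0$&49.46&0.0120&0.82\\
thin star&$-9/20$&52.73&0.0012&$-0.07$
\end{tabular}
\end{ruledtabular}
\end{table}

The torque (\ref{hex}) changes sign before the angular momentum (\ref{Jloop}) reaches zero. It is negative for
\begin{equation}
-\frac12<\cos\delta<-\frac{25\log5-56\log2}{64\log2+36\log3-50\log5}\approx-0.413 .
\end{equation}
In this range the waves carry off angular momentum directed opposite to that of the loop. The loop therefore gains angular momentum while it loses energy. The rule stated in \cite{BBWW} fails even for non-self-intersecting loops.

\section{CONCLUSION}

We have extended the closed form of Allen, Casper and Ottewill \cite{ACO} from the total four-momentum to the energy, momentum and angular momentum in each harmonic and helicity. The number of terms is still $O(N^4)$, and the total torque, like the total four-momentum, is elementary. The formulae give the Garfinkle--Vachaspati spectrum in finite form and determine the $n^{-2}\log n$ tail of a generic piecewise linear loop. We have also shown that gravitational radiation can increase the angular momentum of a loop.

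All the checks reported here are analytic, and we have not implemented the formulae numerically. An implementation will need to handle cancellations, because individual terms of (\ref{I}) can be large at high $n$ or for nearly antiparallel edges. Our results give the rates for a fixed trajectory. To find how long a loop continues to spin up, one would have to follow the change in its shape under back-reaction.

\end{document}
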